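# A Short Proof of the Hypergraph Characterisation of String Diagrams with Commutative Monoid Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milosavljević, Piedeleu and Zanasi showed that string diagrams with a commutative monoid on every colour correspond exactly to right-monogamous acyclic cospans of hypergraphs. We prove this by one induction on the number of hyperedges, using one kind of decomposition step and one commutation identity. The proof does not use the corresponding theorem for symmetric monoidal categories. We then derive the double-pushout characterisation of rewriting from a single lemma on contexts. As published, that characterisation is sound but not complete. We give a counterexample, and prove the equivalence for all rules once convexity of the match is replaced by a weaker path condition.

## 1. Introduction

A string diagram can be written as a term in many ways, and rewriting must treat all of them alike. The usual remedy is to interpret diagrams as hypergraphs with interfaces, so that the structural laws become isomorphisms and rewriting becomes double-pushout (DPO) rewriting [BGKSZ22]. Milosavljević, Piedeleu and Zanasi [MPZ25] developed this approach for diagrams whose wires can be merged by a commutative monoid. Their central result is an isomorphism between diagrams and certain cospans of hypergraphs. Fritz and Liang [FL23] independently proved the dual result, for comonoids.

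Both proofs construct a functor out of the category of cospans. They decompose a cospan, evaluate the parts, and must then show that the value is independent of the decomposition and respects sequential and parallel composition. In [MPZ25] the parts are levels, evaluated using a theorem of Joyal and Street [JS91]. In [FL23] they are boxes, copy maps and discard maps, removed one at a time.

We show instead that each cospan is the interpretation of exactly one diagram. The decomposition step removes a *gate*: a box together with the multiplications that merge its results into the outputs. Removing a gate deletes one hyperedge and leaves every node in place. Every diagram containing a box ends in a gate, and two gates on the same outputs commute. These two facts drive the induction.

The paper has two results.

- **The isomorphism** [MPZ25, Theorem 3.21] is proved for arbitrary colours and signatures (Theorem 3.9). Apart from the construction of the categories involved, the only fact we quote is that the monoidal product of commutative monoids is their coproduct.
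- **The rewriting theorem** [MPZ25, Theorem 4.10] is false as printed (Example 4.7). We prove a corrected equivalence for all rules (Theorem 4.4). We also prove the printed soundness statement for all rules, and the printed equivalence for rules with at most one output (Corollary 4.6).

*Synopsis.* Section 2 fixes notation. Section 3 proves the isomorphism, and Section 4 treats rewriting. Section 5 compares the argument with earlier ones and records the ideas it borrows.

## 2. Preliminaries

Fix a set $\mathcal C$ of colours and a signature $\Sigma$ of operations $o\colon a\to b$, with $a,b\in\mathcal C^\star$. A *prop* is a strict symmetric monoidal category whose objects are the words over $\mathcal C$, with concatenation as product. Prop morphisms are strict symmetric monoidal functors that are the identity on objects. We write $;$ for composition in diagrammatic order, $\oplus$ for the product, $\sigma$ for the symmetry and $\epsilon$ for the empty word.

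We identify a word with its coloured set of positions. A *function* $v\to w$ is a colour-preserving map of positions. Functions form a prop $\mathbb F_{\mathcal C}$ in which concatenation is the coproduct. Copairing is written $[\phi,\psi]$.

**Definition 2.1 (Diagrams).** Let $\mathbf S_{\Sigma,\mathcal C}$ be the free prop on $\Sigma$. Let $\mathbf{CMon}_{\mathcal C}$ be the prop generated by $\mu_c\colon cc\to c$ and $\eta_c\colon\epsilon\to c$ for $c\in\mathcal C$, subject to associativity, commutativity and the unit laws. A *diagram* is a morphism of the coproduct
$$\mathbf S:=\mathbf S_{\Sigma,\mathcal C}+\mathbf{CMon}_{\mathcal C},$$
which is presented by all these generators and the monoid equations.

A *layer* is a morphism $id_p\oplus x\oplus id_q$, where $x$ is a generator or a symmetry on two colours. By the interchange law, every morphism of these props is a finite, possibly empty, composite of layers.

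We use one classical fact, the dual of the observation in [Fox76].

**Fact 2.2.** In a symmetric monoidal category, the product $A_1\oplus\dots\oplus A_n$ of commutative monoids, with componentwise structure, is their coproduct in the category of commutative monoids and homomorphisms. The $i$-th injection is the product of $id_{A_i}$ with the units of the other factors.

**Definition 2.3 (Hypergraphs).** A *hypergraph* has a finite set $N$ of coloured nodes and a finite set of hyperedges. Each hyperedge $h$ has a label $o_h\colon a_h\to b_h$ in $\Sigma$, and colour-preserving source and target maps $s_h\colon a_h\to N$ and $t_h\colon b_h\to N$. Homomorphisms preserve this structure.

Draw an *arrow* from each source of $h$ to $h$, and from $h$ to each of its targets. A *path* is a sequence of consecutive arrows, possibly of length zero. A hypergraph is *acyclic* if it has no closed path of positive length.

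We regard words as hypergraphs without hyperedges. The cospans $v\xrightarrow{f}G\xleftarrow{g}w$, taken up to isomorphism, form a prop under pushout and disjoint union. Pushouts are computed separately on nodes and on hyperedges. The nodes in the images of $f$ and $g$ are the *inputs* and the *outputs*. We often name a cospan by its apex.

## 3. The Hypergraph Interpretation

### 3.1. Right-monogamous cospans

**Definition 3.1 (Right-monogamy).** In a cospan $v\xrightarrow{f}G\xleftarrow{g}w$, a *use* of a node is a position of $w$, or a source position of a hyperedge, that is mapped to the node. The cospan is *right-monogamous* if each node has exactly one use. We write $\mathbf H$ for the collection of right-monogamous acyclic cospans, called $\mathrm{RMACsp}_D(\mathbf{Hyp}_{\Sigma,\mathcal C})$ in [MPZ25].

Equivalently, $g$ is injective, outputs have out-degree $0$, and all other nodes have out-degree $1$.

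**Remark 3.2.** The wording of [MPZ25, Definition 3.4] omits the upper bound on out-degrees. The discussion there shows that it is intended, and it appears in dual form in [FL23]. It is also necessary: by the next proposition, no diagram is interpreted by a cospan with a node of out-degree $2$.

**Proposition 3.3.** *$\mathbf H$ is a sub-prop of the prop of cospans.*

*Proof.* Identities, symmetries and disjoint unions clearly satisfy both conditions. Consider $u\to G\xleftarrow{g}v$ and $v\xrightarrow{f}G'\leftarrow w$ in $\mathbf H$. Since $g$ is injective, the pushout has the following description.

> $(\ast)$ Start from $G'$ and add the hyperedges and the non-output nodes of $G$. Wherever an output $g(i)$ occurs as a target or an input, replace it by $f(i)$.

Outputs of $G$ are not sources in $G$. Hence the nodes of $G'$ and the added nodes all keep their single use. No arrow leaves $G'$, so a cycle would lie entirely in $G'$ or entirely in the added part. Both are acyclic. ∎

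A function $\phi\colon v\to w$ gives the cospan $v\xrightarrow{\phi}w\xleftarrow{id}w$, and this defines a prop morphism $\mathbb F_{\mathcal C}\to\mathbf H$. The *interpretation*
$$\langle\!\langle\cdot\rangle\!\rangle\colon\mathbf S\to\mathbf H$$
is the following prop morphism, as in [MPZ25]. It sends $\mu_c$ and $\eta_c$ to the cospans of the unique functions $cc\to c$ and $\epsilon\to c$. It sends $o\colon a\to b$ to the cospan with nodes $ab$ and one hyperedge labelled $o$, whose sources $a$ are the inputs and whose targets $b$ are the outputs.

### 3.2. Commutative monoids and functions

The next lemma is well known for one colour [Lac04]. We prove it directly for any set of colours.

**Lemma 3.4.** *The prop morphism $|\cdot|\colon\mathbf{CMon}_{\mathcal C}\to\mathbb F_{\mathcal C}$ that sends $\mu_c$ and $\eta_c$ to the unique functions of their types is an isomorphism.*

*Proof.* Every function is a permutation followed by a product of functions $c^n\to c$, with $n\ge0$. These are images of units, identities and iterated multiplications, so $|\cdot|$ is full.

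By Fact 2.2, each word is a commutative monoid in $\mathbf{CMon}_{\mathcal C}$ and is the coproduct of its letters. Write $\iota_i$ for the injections. The generators and symmetries are homomorphisms, by the monoid laws and naturality of $\sigma$. Hence every morphism $d$ is a homomorphism, and is determined by the composites $\iota_i;d$. Moreover,
$$\iota_i;d=\iota_{|d|(i)}.$$
For a layer this follows from the unit laws or from naturality of $\sigma$, and it passes to composites. Thus $|d|$ determines $d$. ∎

We may therefore regard functions as diagrams. Equations between functions hold in $\mathbf S$, every diagram written without operations of $\Sigma$ is a function, and $\langle\!\langle\phi\rangle\!\rangle=(v\xrightarrow{\phi}w\xleftarrow{id}w)$.

### 3.3. The general case

**Definition 3.5 (Gates).** For an operation $o\colon a\to b$ and a function $t\colon b\to w$, the *gate* $o\triangleright t$ is the diagram
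$$o\triangleright t:=(o\oplus id_w);[t,id_w]\ \colon\ aw\to w.$$

The gate applies $o$ to the wires $a$ and merges the results into the wires $w$ at the positions given by $t$.

**Lemma 3.6 (Last gate).** *Every diagram is a function or has the form $d';(o\triangleright t)$.*

*Proof.* Write the diagram as a composite of layers. If no layer contains an operation of $\Sigma$, it is a function. Otherwise let $o\colon a\to b$ be the operation in the last such layer. Using symmetries to move $o$ to the first position, we write the diagram as
$$d_0;(o\oplus id_u);\phi$$
for a function $\phi\colon bu\to w$. Now $\phi=[t,\psi]=(id_b\oplus\psi);[t,id_w]$ for some functions $t$ and $\psi$. By interchange, the diagram equals $d_0;(id_a\oplus\psi);(o\triangleright t)$. ∎

**Lemma 3.7 (Gates commute).** *For gates $\gamma\colon aw\to w$ and $\gamma'\colon a'w\to w$,*
$$(id_a\oplus\gamma');\gamma\;=\;(\sigma_{a,a'}\oplus id_w);(id_{a'}\oplus\gamma);\gamma'.$$

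*Proof.* Let $\gamma=o\triangleright t$ and $\gamma'=o'\triangleright t'$. By interchange, the two sides are
$$(o\oplus o'\oplus id_w);[t,t',id_w]\quad\text{and}\quad(\sigma_{a,a'}\oplus id_w);(o'\oplus o\oplus id_w);[t',t,id_w].$$
They agree by naturality of $\sigma$ and the equation $\sigma;[t',t]=[t,t']$ between functions. ∎

On cospans, a gate adds one hyperedge and leaves the nodes unchanged.

**Lemma 3.8 (Gates on cospans).** *Let $K\colon v\to uaw$ be in $\mathbf H$, with right leg $[g_u,g_a,g_w]$. Then $K;\langle\!\langle id_u\oplus(o\triangleright t)\rangle\!\rangle$ is obtained from $K$ by adding a hyperedge with label $o$, source map $g_a$ and target map $t;g_w$, and taking $[g_u,g_w]$ as right leg.*

*Proof.* By $(\ast)$, the cospan $\langle\!\langle id_u\oplus(o\triangleright t)\rangle\!\rangle$ has nodes $uaw$ and a single hyperedge, with sources $a$ and targets given by $t$. Its right leg is the inclusion of $uw$, and its left leg is the identity on nodes. Composing with it therefore neither adds nor identifies nodes. ∎

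Let $v\xrightarrow{f}G\xleftarrow{g}w$ be in $\mathbf H$. Call a hyperedge $h$ *final* if all its targets are outputs. In that case $t_h=\tau_h;g$ for a unique function $\tau_h$, and we put $\gamma_h:=o_h\triangleright\tau_h$.

Let $G-h\colon v\to a_hw$ be the cospan obtained by deleting $h$, keeping all nodes and the left leg, and taking $[s_h,g]$ as right leg. Each node still has one use, so $G-h$ is in $\mathbf H$. By Lemma 3.8,
$$G=(G-h);\langle\!\langle\gamma_h\rangle\!\rangle.\tag{1}$$

If $G$ has a hyperedge, then it has a final one. Otherwise every hyperedge would have a target that is a source of some hyperedge, and finiteness would give a cycle.

**Theorem 3.9.** *The interpretation $\langle\!\langle\cdot\rangle\!\rangle\colon\mathbf S_{\Sigma,\mathcal C}+\mathbf{CMon}_{\mathcal C}\to\mathbf H$ is an isomorphism of props.*

*Proof.* A prop morphism that is bijective on morphisms is an isomorphism. We show that each $v\xrightarrow{f}G\xleftarrow{g}w$ in $\mathbf H$ has exactly one preimage, by induction on the number of hyperedges.

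Suppose there are none. Then $g$ is bijective, so $G=\langle\!\langle\phi\rangle\!\rangle$ for exactly one function $\phi$, namely $f;g^{-1}$. By Lemmas 3.6 and 3.8, every preimage of $G$ is a function. Hence $\phi$ is the only one.

Now suppose that $G$ has a hyperedge. For each final $h$, the induction hypothesis gives a unique preimage $d_h$ of $G-h$. By (1), the diagram $d_h;\gamma_h$ is a preimage of $G$. In particular, a preimage exists.

*Every preimage is of this form.* A preimage $d$ is not a function, so $d=d';\gamma$ for a gate $\gamma$ by Lemma 3.6. By Lemma 3.8, $\langle\!\langle d\rangle\!\rangle$ is $\langle\!\langle d'\rangle\!\rangle$ with one final hyperedge added. An isomorphism of cospans from $\langle\!\langle d\rangle\!\rangle$ to $G$ carries this hyperedge to a final hyperedge $h$ with $\gamma_h=\gamma$. It also restricts to an isomorphism from $\langle\!\langle d'\rangle\!\rangle$ to $G-h$. Thus $d'=d_h$ and $d=d_h;\gamma_h$.

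*These preimages coincide.* Let $h\ne k$ be final. Delete both from $G$, keep all nodes, and take $[s_h,s_k,g]$ as right leg. The resulting cospan $v\to a_ha_kw$ is in $\mathbf H$, so it has a preimage $p$ by induction. By Lemma 3.8, the diagrams
$$p;(id_{a_h}\oplus\gamma_k)\qquad\text{and}\qquad p;(\sigma_{a_h,a_k}\oplus id_w);(id_{a_k}\oplus\gamma_h)$$
are preimages of $G-h$ and $G-k$ respectively. By uniqueness, they are $d_h$ and $d_k$. Lemma 3.7 now gives $d_h;\gamma_h=d_k;\gamma_k$. ∎

**Example 3.10.** Take one colour, so that words are natural numbers, and operations $\alpha,\beta\colon0\to1$ and $\kappa\colon1\to1$. The diagram $d=(\alpha\oplus\beta);(\kappa\oplus id);\mu$ is interpreted by the hypergraph
$$\boxed{\alpha}\to n_1\to\boxed{\kappa}\to n_2\leftarrow\boxed{\beta}$$
with output $n_2$. Its final hyperedges are $\kappa$ and $\beta$, with gates $\gamma_\kappa=(\kappa\oplus id);\mu$ and $\gamma_\beta=(\beta\oplus id);\mu$. Deleting both leaves the cospan of $p=\alpha\oplus\eta$. The two expressions compared in the proof are
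$$p;(id\oplus\gamma_\beta);\gamma_\kappa\qquad\text{and}\qquad p;\gamma_\kappa;\gamma_\beta.$$

## 4. Characterisation of Rewriting

Fix a rule $\mathscr R=\langle l,r\rangle$ with $l,r\colon v'\to w'$, and put $L=\langle\!\langle l\rangle\!\rangle$ and $R=\langle\!\langle r\rangle\!\rangle$. For diagrams $d,e\colon v\to w$, write $d\Rightarrow_{\mathscr R}e$ if
$$d=x;(id_u\oplus l);y\qquad\text{and}\qquad e=x;(id_u\oplus r);y$$
for some word $u$ and diagrams $x,y$.

**Definition 4.1 (DPO steps).** A *context* is a hypergraph $C$ with maps
$$p\colon v\to C,\qquad q\colon w\to C,\qquad i\colon v'\to C,\qquad j\colon w'\to C.$$
For a cospan $Z\colon v'\to w'$, let $C[Z]\colon v\to w$ be the pushout of $Z\leftarrow v'w'\xrightarrow{[i,j]}C$, with legs induced by $p$ and $q$. A *DPO step* from $D$ to $E$ is a context $C$ with isomorphisms of cospans $C[L]\cong D$ and $C[R]\cong E$. Its *match* is the induced homomorphism $m\colon L\to D$.

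This is the usual DPO diagram with interfaces, with pushout complement $C$. In [MPZ25], $C$ is called a *weak boundary complement* if:

- **(A)** distinct nodes identified by $m$ are outputs of $L$;
- **(B)** $i$ is injective;
- **(C)** $i$ and $j$ have disjoint images;
- **(D)** the cospan $\widehat C:=(vw'\xrightarrow{[p,j]}C\xleftarrow{[q,i]}wv')$ is right-monogamous.

The step is *weakly convex* if, in addition, the match is *convex*: every hyperedge on a path in $D$ between two nodes of $m(L)$ belongs to $m(L)$.

We first work with a different condition, and then compare the two.

**Definition 4.2 (Admissibility).** A context is *admissible* if $\widehat C$ is in $\mathbf H$ and $C$ has no path, even of length zero, from $j(w')$ to $i(v')$. A DPO step is admissible if its context is.

For $X\colon v\to uv'$ and $Y\colon uw'\to w$ in $\mathbf H$, let $X\star Y$ be the context obtained by gluing $X$ and $Y$ along $u$. For every cospan $Z\colon v'\to w'$,
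$$(X\star Y)[Z]=X;(id_u\oplus Z);Y.\tag{2}$$
Indeed, both sides are the disjoint union of $X$, $Z$ and $Y$, glued along $u$, $v'$ and $w'$.

**Lemma 4.3 (Splitting a context).** *A context is admissible if and only if it is isomorphic to some $X\star Y$.*

*Proof.* If $C=X\star Y$, then
$$\widehat C=(X\oplus id_{w'});(id_u\oplus\sigma_{v',w'});(Y\oplus id_{v'}),$$
which is in $\mathbf H$. As in $(\ast)$, $Y$ embeds in $C$ and no arrow leaves it. It contains $j(w')$, and it misses $i(v')$ because the right leg of $X$ is injective. So $C$ is admissible.

Conversely, let $C$ be admissible. Let $P$ be the set of nodes and hyperedges that have a path to $i(v')$. A node lies in $P$ exactly when its unique use in $\widehat C$ is a position of $v'$ or a source position of a hyperedge in $P$.

It follows that a hyperedge outside $P$ has no source in $P$. By the definition of $P$, it has no target in $P$ either. So the complement of $P$ is a sub-hypergraph $Y$. It contains $q(w)$ by the description of $P$ just given, and $j(w')$ by admissibility.

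Enumerate *all* the nodes of $Y$ by a map $\nu\colon u\to C$. Let $X$ consist of all the nodes of $C$ and the hyperedges in $P$. Consider the acyclic cospans
$$v\xrightarrow{p}X\xleftarrow{[\nu,i]}uv'\qquad\text{and}\qquad uw'\xrightarrow{[\nu,j]}Y\xleftarrow{q}w.$$
A node in $P$ keeps its single use in $X$. A node outside $P$ keeps its single use in $Y$, and its only use in $X$ is its position in $u$. Thus both cospans are in $\mathbf H$. Finally, $X\cup Y=C$ and $X\cap Y=\nu(u)$, so $C\cong X\star Y$. ∎

**Theorem 4.4.** *For every rule $\mathscr R$, we have $d\Rightarrow_{\mathscr R}e$ if and only if there is an admissible DPO step from $\langle\!\langle d\rangle\!\rangle$ to $\langle\!\langle e\rangle\!\rangle$.*

*Proof.* By Theorem 3.9, $d\Rightarrow_{\mathscr R}e$ holds exactly when there are $X,Y$ in $\mathbf H$ with
$$\langle\!\langle d\rangle\!\rangle=X;(id_u\oplus L);Y\qquad\text{and}\qquad\langle\!\langle e\rangle\!\rangle=X;(id_u\oplus R);Y.$$
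Apply (2) and Lemma 4.3. ∎

The next proposition identifies the steps that weak convexity leaves out.

**Proposition 4.5.** *Consider a DPO step from a cospan $D$ in $\mathbf H$, with context $C$.*

1. *If the step is weakly convex, then it is admissible.*
2. *If the step is admissible, then $C$ is a weak boundary complement. In this case the match is convex exactly when $C$ has no path of positive length from $j(w')$ to $j(w')$.*

*Proof.* The hyperedges of $D$ are the disjoint union of those of $L$ and those of $C$. Hence any path of positive length in $C$ between nodes of $i(v')\cup j(w')$ maps to a path in $D$ that violates convexity.

(1) Since $C$ maps to $D$, it is acyclic, and (D) puts $\widehat C$ in $\mathbf H$. Paths from $j(w')$ to $i(v')$ are excluded by (C) if they have length zero, and by convexity otherwise.

(2) Conditions (B), (C) and (D) are immediate. Write $C=X\star Y$, so that $D=X;M$ with $M=(id_u\oplus L);Y$. By $(\ast)$, we have inclusions $Y\subseteq M\subseteq D$, and no arrow leaves $Y$ or $M$. Also by $(\ast)$, $M$ arises from $Y$ by adding the hyperedges and non-output nodes of $L$. This gives (A), and shows that $m(L)\cap Y=j(w')$.

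A path between nodes of $m(L)$ stays in $M$. If it contains a hyperedge outside $m(L)$, that hyperedge is in $Y$. The path first meets $Y$ at a node of $m(L)$ and then stays in $Y$. Its remaining part is therefore a path of positive length in $C$ from $j(w')$ to $j(w')$. Conversely, such a path violates convexity by the first paragraph. ∎

**Corollary 4.6.** *For every rule, a weakly convex step from $\langle\!\langle d\rangle\!\rangle$ to $\langle\!\langle e\rangle\!\rangle$ implies $d\Rightarrow_{\mathscr R}e$. The converse holds if $w'$ has length at most one.*

*Proof.* Combine Theorem 4.4 and Proposition 4.5. If $w'$ has length at most one, a path of positive length from $j(w')$ to $j(w')$ would be a cycle. ∎

The converse is asserted for all rules in [MPZ25, Theorem 4.10]. It already fails with two outputs.

**Example 4.7.** In Example 3.10, take $l=\alpha\oplus\beta$, $r=\beta\oplus\alpha$ and $y=(\kappa\oplus id);\mu$. Then $d=l;y\Rightarrow_{\mathscr R}r;y$.

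There is only one homomorphism $L\to\langle\!\langle d\rangle\!\rangle$. Its image contains $n_1$ and $n_2$, but not the hyperedge $\kappa$ on the path between them. This match is not convex, so no weakly convex step starts from $\langle\!\langle d\rangle\!\rangle$.

The proof in [MPZ25] assumes that a sub-diagram always gives a convex match. With a multiplication available, however, the context can process one output of the rule and merge the result into another. Admissibility allows this, and forbids only paths from the outputs of the rule back to its inputs.

## 5. Conclusions and Future Work

Theorem 3.9 rests on the presentation of functions, the last-gate lemma and the commutation of gates. The proof in [MPZ25] uses orders of nodes, levels of hyperedges, a factorisation into levels with a uniqueness statement, and a translation to the graphs of [JS91]. It then verifies that the resulting assignment is a monoidal functor. None of these steps is needed here. Yin's construction of free Markov categories [Yin22] also builds on [JS91].

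The closest earlier argument is that of Fritz and Liang [FL23], which extends work of Corradini and Gadducci [CG99] on term graphs. The idea of removing a piece at the outputs and comparing two choices inductively appears there, and follows the diamond pattern familiar from [New42]. Our argument differs in two ways:

- Gates absorb the monoid structure. Three kinds of piece become one, so there is one pair of pieces to compare, and the induction simply counts hyperedges.
- Lemma 3.6 shows that *every* preimage ends in such a piece. This gives bijectivity directly, so no inverse has to be proved functorial or monoidal.

Fritz and Liang also establish a 2-categorical universal property with non-strict targets. That lies beyond the theorem of [MPZ25], and we do not address it.

Gates are not a new construct. Dually, a gate is a statement $\vec y\leftarrow o(\vec x)$ that keeps all earlier variables in scope, and Lemma 3.7 exchanges two independent statements. Calculi with such bindings describe free categories with copying and discarding in the work of Stein [Ste21] and of Di Lavore, Jacobs and Román [DJR24]. Keeping every wire available is also the idea behind the bloom–circuitry factorisation of [FL23]. What we add is the use of gates to match diagrams with hypergraphs directly.

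In Section 4, splitting a context by reachability follows [BGKSZ22, MPZ25]. The prohibition of paths from outputs to inputs is the informal motivation for convexity given in [MPZ25]. Definition 4.2 imposes it on the complement. Taking all nodes of $Y$ as the intermediate interface makes the splitting immediate.

Reversing all arrows gives the corresponding results for commutative comonoids. A natural next step is critical pair analysis for admissible rewriting, which will have to account for non-convex matches such as the one in Example 4.7.
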